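\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\DeclareMathOperator{\ini}{in}
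\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[A short proof of Shibuta's theorem]{A short proof of Shibuta's theorem on Gr\"obner bases of contraction ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shibuta's theorem that degree bounds and square-freeness of initial ideals pass to contractions of multigraded ideals under certain monomial homomorphisms. The proof follows one leading monomial at a time and needs only the definition of an initial ideal. It also bounds the exponents in the initial ideal and produces an explicit Gr\"obner basis of the contraction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field, $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Monomials carry no coefficient and are written $\y^{\ba}=y_1^{a_1}\cdots y_s^{a_s}$. Semigroups contain $0$. A monomial ideal is called square-free, or of degree at most $m$, when its minimal monomial generators are.

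Generators of toric ideals supply the moves in the sampling method of Diaconis--Sturmfels \cite{DS}, and initial ideals carry further information. A homogeneous toric ideal defines a normal ring if it has a square-free initial ideal, and a Koszul algebra if it has a quadratic one. It is therefore useful to know which constructions preserve these two properties.

An integer matrix $\A$ with columns $\ba^{(1)},\dots,\ba^{(r)}\in\Z^s$ defines a \emph{monomial homomorphism} $\phi_\A\colon x_i\mapsto\y^{\ba^{(i)}}$, whose kernel is the \emph{toric ideal} $P_\A$. When the columns lie in $\N^s$, it maps $R=K[x_1,\dots,x_r]$ to $S=K[y_1,\dots,y_s]$, and each ideal $I\subset S$ has a \emph{contraction} $\phi_\A^{-1}(I)$. Veronese subrings, toric fiber products \cite{Sullivant} and nested configurations \cite{AHOT,OH} are all presented by ideals of this form. Shibuta \cite{Shibuta} treated them together by means of the following theorem.

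\begin{IntroTheorem}[Shibuta; see Theorem \ref{main}]\label{intro}
Let $\V$ be a $d\times s$ integer matrix, and grade $S$ by giving $\y^{\ba}$ the multidegree $\V\ba\in\Z^d$. Let $\HH\subset\Z^d$ be a subsemigroup, and suppose that a finite set $\A$ generates the semigroup $\{\ba\in\N^s\mid\V\ba\in\HH\}$. Let $I\subset S$ be a $\Z^d$-graded ideal.
\begin{enumerate}
\item If $I$ and $P_\A$ have initial ideals of degree at most $m$, then so does $\phi_\A^{-1}(I)$.
\item If $I$ and $P_\A$ have square-free initial ideals, then so does $\phi_\A^{-1}(I)$.
\end{enumerate}
\end{IntroTheorem}

The proof in \cite{Shibuta} has three stages. (We refer to the arXiv version.) Monomial ideals $I$ are treated first, by an induction and by division modulo a Gr\"obner basis of $P_\A$ \cite[Lemma 3.3, Proposition 3.4]{Shibuta}. The general case is then reduced to the assertion that contraction commutes with taking initial ideals for a weight \cite[Theorem 3.6]{Shibuta}. That assertion is proved by extending pseudo-Gr\"obner bases to the subalgebra $\phi_\A(R)$ and using generators of certain modules over it \cite[Lemmas 3.8 and 3.14, Proposition 3.15]{Shibuta}.

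We avoid both the reduction and the subalgebra by asking whether the leading monomial $u$ of an element $f$ of the contraction cancels in $\phi_\A(f)$. If it does, $u$ is the leading monomial of a binomial in $P_\A$. If it does not, $\phi_\A(u)$ lies in the initial ideal of $I$. Conversely, either conclusion puts $u$ in the initial ideal of the contraction (Proposition \ref{criterion}). A single least common multiple then gives both (1) and (2) (Lemma \ref{divisor}). The argument uses no division algorithm, standard monomial basis, dimension count or induction.

The resulting description of the initial ideal is not new: it is equivalent to \cite[Theorem 3.6(1)]{Shibuta} combined with \cite[Proposition 3.15]{Shibuta}. For Veronese subrings it goes back to Eisenbud--Reeves--Totaro \cite[Lemma 7]{ERT}, whose proof ends with a dimension count. Ordering monomials by their images and lifting polynomials term by term are ideas from that paper. Sullivant \cite[\S2]{Sullivant} pulled back weights in the same way for toric fiber products, and his Lemma 2.2 is a weight version of one half of Proposition \ref{criterion}. For toric ideals, similar case distinctions are used by Rauh--Sullivant \cite[\S3]{RS} and Krone \cite[Proposition 4.7]{Krone}. Lemma \ref{divisor} extends the choice of variables that Shibuta makes in the square-free case \cite[Lemma 3.3(2)]{Shibuta}. The contribution of this paper is the direct proof.

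Here is a small example. Let $\phi_\A$ send $x_1,x_2,x_3$ to $y_1^2,y_1y_2,y_2^2$, and let $I=\langle y_1^3-y_2^3\rangle$. Take the initial ideals $\langle x_1x_3\rangle$ of $P_\A$ and $\langle y_1^3\rangle$ of $I$. The minimal monomials whose images are divisible by $y_1^3$ are $x_1^2$, $x_1x_2$ and $x_2^3$. So the contraction has the initial ideal $\langle x_1x_3,x_1^2,x_1x_2,x_2^3\rangle$, and Corollary \ref{basis} gives the Gr\"obner basis
\[
x_1x_3-x_2^2,\qquad x_1^2-x_2x_3,\qquad x_1x_2-x_3^2,\qquad x_2^3-x_3^3 .
\]

\section{Preliminaries on Gr\"obner bases}

We fix terminology; \cite{Sturmfels} is a general reference. The symbol $\deg$ always means total degree.

\begin{Definition}
A \emph{term order} $\prec$ is a total order on monomials that is compatible with multiplication and has $1$ as its least element. The \emph{initial ideal} $\ini_\prec(J)$ of an ideal $J$ is generated by the leading monomials of the nonzero elements of $J$. A finite subset of $J$ whose leading monomials generate $\ini_\prec(J)$ is a \emph{Gr\"obner basis} of $J$.
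\end{Definition}

Since $J$ is closed under multiplication by monomials, every monomial in $\ini_\prec(J)$ is itself the leading monomial of an element of $J$.

\begin{Definition}
For $\w\in\N^s$, the \emph{weight} of $\y^{\ba}$ is $\w\cdot\ba$. The \emph{initial form} $\ini_{\w}(f)$ of $f\neq0$ is the sum of its terms of largest weight, and $\ini_{\w}(I)$ is the ideal generated by the initial forms of the nonzero elements of $I$. The term order $\prec_{\w}$ compares weights first and breaks ties by $\prec$.
\end{Definition}

\begin{Definition}
The largest degree of a minimal monomial generator of a monomial ideal $M$ is denoted by $\delta(M)$, with $\delta(0)=0$.
\end{Definition}

The next fact is standard. We include its proof for completeness.

\begin{Lemma}\label{form}
Let $I\subset S$ be a $\Z^d$-graded ideal. Every monomial $v\in\ini_{\w}(I)$ is the initial form of a $\Z^d$-homogeneous element of $I$.
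\end{Lemma}

\begin{proof}
Since $t\ini_{\w}(f)=\ini_{\w}(tf)$ for a term $t$, we can write $v=\sum_k\ini_{\w}(g_k)$ with $g_k\in I$. Comparing weights, we may discard the summands whose weight is not that of $v$. Then $\sum_k g_k$ is $v$ plus terms of smaller weight. Take its component in the multidegree of $v$, which lies in $I$ because $I$ is graded.
\end{proof}

\section{Gr\"obner bases of contraction ideals}

\begin{Notation}\label{notation}
Let $S$, $\HH$, $\A$ and $I$ be as in Theorem \ref{intro}, and put
\[
\phi=\phi_\A\colon R\to S,\qquad P=P_\A,\qquad J=\phi^{-1}(I).
\]
Let $\prec$ be any term order on $R$, and let $\w\in\N^s$ be any weight vector for which $\ini_{\w}(I)$ is a monomial ideal. Let $\w'\in\N^r$ give $x_i$ the weight of $\phi(x_i)$, and write $<$ for $\prec_{\w'}$. Thus $u'<u$ means that $\phi(u')$ has smaller weight than $\phi(u)$, or that the two weights are equal and $u'\prec u$.
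\end{Notation}

The images of the monomials of $R$ are exactly the monomials of $S$ with multidegree in $\HH$. In particular:
\begin{itemize}
\item[$(*)$] For each monomial $u\in R$, every monomial of $S$ with the multidegree of $\phi(u)$ is the image of a monomial of $R$.
\end{itemize}

\subsection{Monomials of the initial ideal}

\begin{Proposition}\label{criterion}
A monomial $u\in R$ lies in $\ini_<(J)$ if and only if
\[
u\in\ini_\prec(P)\qquad\text{or}\qquad\phi(u)\in\ini_{\w}(I).
\]
\end{Proposition}

\begin{proof}
Let $u$ be the $<$-leading monomial of $f\in J$. If another monomial $u'$ of $f$ has $\phi(u')=\phi(u)$, then $u'\prec u$ and $u-u'\in P$, so $u\in\ini_\prec(P)$. Otherwise $\phi(u)$ occurs in $\phi(f)\in I$, and no monomial of $\phi(f)$ has larger weight. Hence $\phi(u)$ occurs in $\ini_{\w}(\phi(f))$, and so it belongs to the monomial ideal $\ini_{\w}(I)$.

Conversely, let $u$ be the $\prec$-leading monomial of $p\in P$. As $\phi(p)=0$, another monomial $u'$ of $p$ has $\phi(u')=\phi(u)$. Then $u'<u$ and $u-u'\in J$, so $u\in\ini_<(J)$.

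Finally, let $\phi(u)\in\ini_{\w}(I)$. Lemma \ref{form} gives an element $\phi(u)+\sum_k c_kv_k$ of $I$, where $c_k\in K$ and the monomials $v_k$ have the same multidegree as $\phi(u)$ but smaller weight. By $(*)$ we have $v_k=\phi(u_k)$ for monomials $u_k$, and $u_k<u$. So $u+\sum_k c_ku_k$ lies in $J$ and has leading monomial $u$.
\end{proof}

\subsection{Degrees and exponents}

\begin{Lemma}\label{divisor}
Let $u\in R$ be a monomial such that $v=\y^{\bb}$ divides $\phi(u)$. Then $u$ has a monomial divisor $u'$ such that $v$ divides $\phi(u')$, $\deg u'\le\deg v$, and no exponent of $u'$ exceeds $\max_j b_j$.
\end{Lemma}

\begin{proof}
Write $u$ as a product of variables, with repetitions. For each $j\in[s]$, consider the factors whose image is divisible by $y_j$. Let $u_j$ be the product of $b_j$ of them, or of all of them if there are fewer. In either case $y_j^{b_j}$ divides $\phi(u_j)$. Hence $u'=\lcm(u_1,\dots,u_s)$ divides $u$, and $v$ divides $\phi(u')$. Both bounds follow from $\deg u_j\le b_j$.
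\end{proof}

The following is \cite[Theorem 3.16]{Shibuta}, where (2) is stated for $e=1$.

\begin{Theorem}\label{main}
In the setting of Notation \ref{notation}:
\begin{enumerate}
\item $\delta(\ini_{\prec_{\w'}}(J))\le\max\{\delta(\ini_{\w}(I)),\,\delta(\ini_\prec(P))\}$.
\item If the minimal generators of $\ini_{\w}(I)$ and $\ini_\prec(P)$ have all exponents at most $e$, then so do those of $\ini_{\prec_{\w'}}(J)$. In particular, if the first two ideals are square-free, so is the third.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $u$ be a minimal generator of $\ini_<(J)$. By Proposition \ref{criterion}, either $u$ is divisible by a minimal generator $u'$ of $\ini_\prec(P)$, or $\phi(u)$ is divisible by a minimal generator $v$ of $\ini_{\w}(I)$. In the second case, let $u'$ be the divisor given by Lemma \ref{divisor}. In both cases $u'$ satisfies the required bounds, and $u'\in\ini_<(J)$ by Proposition \ref{criterion}. Minimality gives $u=u'$.
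\end{proof}

Theorem \ref{intro} follows, because the initial ideal of $I$ for any term order equals $\ini_{\w}(I)$ for some $\w\in\N^s$ \cite[Proposition 1.11]{Sturmfels}.

\begin{Remark}
This last citation can be avoided. Given a term order on $S$, define $<$ by comparing images in that order and breaking ties by $\prec$. The proofs above apply with ``smaller weight'' and ``larger weight'' read as ``smaller'' and ``larger''. Also, $\HH$ and $\A$ enter only through $(*)$, and $\Z^d$ may be replaced by any abelian group.
\end{Remark}

\subsection{Gr\"obner bases}

Let $G$ be a Gr\"obner basis of $P$ for $\prec$ that consists of differences of monomials. Let $F\subset I$ be a finite set of $\Z^d$-homogeneous polynomials whose initial forms are monomials generating $\ini_{\w}(I)$.

For $f\in F$ with $\ini_{\w}(f)=v$, let $M(f)$ be the set of monomials $u\in R$ that are minimal under divisibility subject to $v\mid\phi(u)$. It is finite by Lemma \ref{divisor}. For $u\in M(f)$, form $f_u\in R$ from the polynomial $(\phi(u)/v)f$ by replacing its monomial $\phi(u)$ with $u$, and each other monomial with any monomial preimage. Such preimages exist by $(*)$.

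\begin{Corollary}\label{basis}
The set $G\cup\{f_u\mid f\in F,\ u\in M(f)\}$ is a Gr\"obner basis of $J$ for $\prec_{\w'}$.
\end{Corollary}

\begin{proof}
Each $f_u$ lies in $J$ and has leading monomial $u$. Each element of $G$ lies in $J$ and has the same leading monomial for $<$ as for $\prec$, since its two monomials have the same image. By Proposition \ref{criterion}, these leading monomials generate $\ini_<(J)$.
\end{proof}

\section{Applications}

We indicate how two known results follow. Below, $\be_1,\dots,\be_d$ is the standard basis of $\Z^d$.

\subsection{Toric fiber products}

Let $S=K[\y,\z]$ have variables $y^{(i)}_j$ and $z^{(i)}_k$ of multidegrees $(\be_i,0)$ and $(0,\be_i)$, where $i\in[d]$, $j\in[s_i]$ and $k\in[t_i]$. Let $\HH$ be the diagonal of $\N^d\times\N^d$, and let $\phi(x^{(i)}_{jk})=y^{(i)}_jz^{(i)}_k$. The \emph{toric fiber product} of multigraded ideals $I_1\subset K[\y]$ and $I_2\subset K[\z]$ is $\phi^{-1}(I_1S+I_2S)$.

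For a suitable lexicographic order $\prec$, the $2\times2$ minors of the matrices $(x^{(i)}_{jk})_{j,k}$, $i\in[d]$, form a Gr\"obner basis $G$ of $P$ \cite[Proposition 2.6]{Sullivant}. For $\ell=1,2$, let $F_\ell\subset I_\ell$ be a finite set of multihomogeneous polynomials whose initial forms for a weight $\w_\ell$ are monomials generating $\ini_{\w_\ell}(I_\ell)$. Put $\w=(\w_1,\w_2)$.

\begin{Theorem}[{\cite[Theorem 2.9]{Sullivant}, \cite[Theorem 4.3]{Shibuta}}]
The set $G$, together with the $f_u$ for $f\in F_1\cup F_2$ and $u\in M(f)$, is a Gr\"obner basis of the toric fiber product for $\prec_{\w'}$. Moreover, $\deg f_u=\deg f$.
\end{Theorem}

\begin{proof}
Since $F_1$ and $F_2$ involve disjoint sets of variables, their initial forms generate $\ini_{\w}(I_1S+I_2S)$. So Corollary \ref{basis} applies. Let $f\in F_1$ have initial form $y^{(i_1)}_{j_1}\cdots y^{(i_n)}_{j_n}$. The image of each variable of $R$ contains exactly one $y$-variable, so $M(f)$ consists of the monomials $x^{(i_1)}_{j_1k_1}\cdots x^{(i_n)}_{j_nk_n}$. The corresponding $f_u$ is a termwise preimage of $z^{(i_1)}_{k_1}\cdots z^{(i_n)}_{k_n}f$ and has degree $n$. The case $f\in F_2$ is symmetric.
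\end{proof}

\subsection{Generalized nested configurations}

Let $S$ have variables $y^{(i)}_j$ of multidegree $\be_i$, where $i\in[d]$, $j\in[\lambda_i]$ and $\lambda_i\ge1$. Let $\C\subset\N^d$ be a \emph{configuration}, that is, a finite set contained in a hyperplane that misses the origin. Let $\A$ consist of the exponents of all monomials with multidegree in $\C$. A monomial of multidegree $\bc+\bc'$, with $\bc,\bc'\in\N^d$, is a product of monomials of multidegrees $\bc$ and $\bc'$. So $\A$ is as in Theorem \ref{intro}, with $\HH$ the semigroup generated by $\C$.

Ohsugi--Hibi \cite[Theorem 2.5]{OH} proved that if $P_\C$ has an initial ideal of degree at most $m$, where $m\ge2$, or a square-free initial ideal, then so does $P_\A$. They normalize $\C$ to have constant coordinate sum. Appending a slack coordinate with $\lambda_{d+1}=1$ achieves this without changing either toric ideal.

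\begin{Theorem}[{\cite[Theorem 4.7]{Shibuta}}]
Let $\B$ be an integer matrix with columns $\bb^{(i)}_j$, indexed like the variables of $S$. Suppose that some linear map sends every $\bb^{(i)}_j$ to $\be_i$. If $P_\B$ and $P_\C$ both have initial ideals of degree at most $m$, where $m\ge2$, or both have square-free initial ideals, then so does $P_{\B\A}$.
\end{Theorem}

\begin{proof}
The linear map shows that $P_\B$ is $\Z^d$-graded, and $P_{\B\A}=\phi_\A^{-1}(P_\B)$. Apply the theorem of Ohsugi--Hibi and Theorem \ref{intro}.
\end{proof}

\end{document}
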